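\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\wN}{\widetilde{N}}
\newcommand{\wC}{\widetilde{C}}
\newcommand{\wrho}{\widetilde{\rho}}
\newcommand{\eps}{\varepsilon}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\spn}{spn}
\allowdisplaybreaks

\begin{document}

\title[Triangular numbers and squares with arbitrary coefficients]{Sums of triangular numbers and sums of squares with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

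\begin{abstract}
For positive integers $\lambda_1,\dots,\lambda_m$ with sum $s$, let $N(\lambda;M)$ count the integer solutions of $\lambda_1x_1^2+\dots+\lambda_mx_m^2=M$, and let $N^*(\lambda;M)$ count the solutions in odd integers. Thus $N^*(\lambda;8n+s)$ counts the representations of $n$ by the corresponding sum of triangular numbers. We find every $\lambda$ for which the ratio
$$N^*(\lambda;8n+s)/N(\lambda;8n+s)$$
is constant, which settles a problem going back to Adiga, Cooper and Han. When some $\lambda_i$ is odd, we give an explicit necessary and sufficient condition for the ratio to converge, and we compute the limit. There is one qualification: for certain ternary forms rationally similar to a sum of three squares, finitely many square classes are left out. We also obtain a rate of convergence, whose exponent is best possible for even $m\ge4$. These results extend theorems of Bateman, Datskovsky and Knopp (all $\lambda_i=1$) and of Akbary and Aygin (all $\lambda_i\in\{1,3\}$ and $m$ even).
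\end{abstract}

\maketitle

\section{Introduction and main results}

For a tuple $\lambda=(\lambda_1,\dots,\lambda_m)$ of positive integers, which we call its parts, put
$$Q(x)=\lambda_1x_1^2+\dots+\lambda_mx_m^2,\qquad s=\lambda_1+\dots+\lambda_m,\qquad D=\lambda_1\cdots\lambda_m.$$
Throughout, \emph{$M$ denotes a positive integer with $M\equiv s\pmod 8$}. Let
\begin{align*}
N(\lambda;M)&:=\#\{x\in\zz^m;~Q(x)=M\},\\
N^*(\lambda;M)&:=\#\{x\in\zz^m;~Q(x)=M,\text{ every $x_i$ is odd}\},\\
\wN(\lambda;M)&:=\#\{x\in\zz^m;~Q(x)=M,\text{ some $x_i$ is odd}\}.
\end{align*}
We drop $\lambda$ when it is understood. The substitution $x_i=2y_i-1$ shows that $N^*(8n+s)$ counts the integer solutions of $n=\sum_i\lambda_iy_i(y_i-1)/2$. Also $\wN(M)=N(M)-N(M/4)$ if $4\mid s$, and $\wN(M)=N(M)$ otherwise. We ask when the ratios $N^*/N$ and $N^*/\wN$ are constant, and when they converge.

For $\lambda=(1,\dots,1)$, Bateman and Knopp \cite{BK} proved that $N^*/N$ is constant if $m\le7$. Bateman, Datskovsky and Knopp \cite{BDK} showed that it is not constant for $m\ge 8$, and that it converges exactly when $8\nmid m$. Bruda \cite{Bruda} has recently obtained an asymptotic relation between sums of $m\geq4$ polygonal numbers and sums of $m$ squares, again with all coefficients equal to $1$.

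Adiga, Cooper and Han \cite{ACH} treated all $\lambda$ with $s\le7$. If $i_j$ parts are equal to $j$, their identity is
\begin{equation}\label{ACH}
N^*(M)=\frac{2}{2+\binom{i_1}{4}+\binom{i_1}{2}i_2+i_1i_3}\,N(M).
\end{equation}
Baruah, Cooper and Hirschhorn \cite{BCH} proved the same for $s=8$, with $\wN$ in place of $N$. It was conjectured in \cite{ACH} that \eqref{ACH} fails whenever $s\ge8$ and the parts have no common factor. Counterexamples exist (see \cite[Remark 3.2]{AA}), and Wang and Sun \cite{WS} and Sun \cite{Sun1,Sun2} found many tuples with constant ratio, among them $(1,3,9)$, $(1,1,3,9)$, $(1,3,3,6)$, and $(a,3a,2b)$ with $ab$ odd.

The work closest to ours is that of Akbary and Aygin \cite{AA}, in which all parts are $1$ or $3$ and $m$ is even. Within this family they found all constant ratios. For $m\ge4$, and with at least two parts equal to $1$, their main theorem evaluates the limits of $N^*/N$ and $N^*/\wN$.

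Our results concern arbitrary parts and any number of variables. Let $I=\{1,\dots,m\}$, and put $s_T=\sum_{i\in T}\lambda_i$ for $T\subseteq I$. We call a non-empty set $T$ \emph{admissible} in the following two cases:
\begin{itemize}
\item (first kind) $4\mid s_T$, and $\lambda_i$ is odd for some $i\in T$;
\item (second kind) $8\mid s_T$, and $\lambda_i$ is even for all $i\in T$.
\end{itemize}
Let $t_1$ and $t_2$ be the numbers of admissible sets of the two kinds, and put
$$C_\lambda:=\frac{2}{2+t_1+2t_2}.$$
Define $\wC_\lambda$ in the same way, counting only the sets $T\ne I$. Both constants depend only on the parts modulo $8$. We call $T$ a \emph{block} if, up to order, $(\lambda_i)_{i\in T}$ is
$$(a,3a),\qquad (a,a,2a)\qquad\text{or}\qquad(a,a,a,a),\qquad\text{with $a$ odd}.$$

\begin{theorem}\label{exact}
For every $\lambda$ the following are equivalent.
\begin{itemize}
\item[(a)] There is a constant $C$ with $N^*(M)=CN(M)$ for all large $M$.
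\item[(b)] Every admissible set is a block.
\item[(c)] $N^*(M)=C_\lambda N(M)$ for all $M$.
\end{itemize}
The same holds with $\wN$ and $\wC_\lambda$ in place of $N$ and $C_\lambda$, if {\rm(b)} is required only for sets $T\neq I$.
\end{theorem}

We say that $\lambda$ is \emph{exact}, respectively \emph{$\wN$-exact}, when these conditions hold. For instance, $(1,3,3,3,3)$ has five admissible sets, all of them blocks, so it is exact with ratio $2/7$. Any eight integers have a non-empty subsum divisible by $8$, so an exact tuple has at most seven parts.

From now on, except in the proof of Theorem \ref{exact}, \emph{we assume that some part is odd}. This holds under the usual normalization $\gcd(\lambda_1,\dots,\lambda_m)=1$. Write $\lambda_i=2^{\nu_i}\ell_i$ with $\ell_i$ odd, and put
$$m_j=\#\{i;~\nu_i=j\},\qquad b_j=\sum_{i;~\nu_i=j}\ell_i.$$
For an odd prime $p$, let $\lambda^{(p)}$ be obtained by dividing each part by the largest power of $p^2$ that divides it. Call $p$ \emph{anisotropic} if $Q$ has no non-trivial zero over $\qq_p$. Convergence is governed by two conditions.
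\begin{itemize}
\item[(A)] None of the following holds:
\begin{itemize}
\item[(A1)] $s\equiv0\pmod 8$;
\item[(A2)] $s\equiv4\pmod8$, $m_2$ is odd, and $m_4=0$;
\item[(A3)] $4\mid b_0$, $b_0-2b_2\not\equiv4\pmod 8$, and $m_3=0$.
\end{itemize}
\item[(B)] For every odd anisotropic prime $p$, the tuple $\lambda^{(p)}$ is exact.
\end{itemize}
If all parts are odd, then (A) says that $8\nmid s$. If $m\ge5$, then (B) is vacuous.

To explain (A), we introduce the local densities
\begin{equation}\label{density}
\sigma_p(n)=\sigma_p(Q;n):=\lim_{k\to\infty}p^{k(1-m)}\,\#\{x \bmod p^k;~Q(x)\equiv n \bmod{p^k}\}
\end{equation}
for non-zero $n\in\zz_p$, with $\sigma_p(n)=0$ for $n\notin\zz_p$, and set
$$\rho(M):=\frac{2^{3-m}}{\sigma_2(M)},\qquad \wrho(M):=\frac{2^{3-m}}{\sigma_2(M)-2^{2-m}\sigma_2(M/4)}.$$
A finite formula for $\sigma_2$ is given in \eqref{sigma2}. We shall see that (A) holds if and only if $\rho$ is constant. The function $\wrho$ is periodic, so its constancy is also a finite check.

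We call $M$ \emph{exceptional} if $m=3$ and $M=tk^2$ with $t\mid 2D$. Limits of ratios are taken over those $M$ for which the denominator is non-zero. Our main result is the following.

\begin{theorem}\label{main}
Let $m\geq1$, and suppose that some part of $\lambda$ is odd.
\begin{itemize}
\item[(i)] Suppose that $m\ne3$ or $t_2=0$. Then $N^*(M)/N(M)$ converges as $M\to\infty$ if and only if {\rm(A)} and {\rm(B)} hold, and in that case
$$\lim_{M\to\infty}\frac{N^*(M)}{N(M)}=\frac{2}{2+t_1+2t_2}.$$
\item[(ii)] Suppose that $m=3$ and $t_2>0$. Then {\rm(A)} and {\rm(B)} are necessary for convergence, and they imply that the ratio tends to $C_\lambda$ along the non-exceptional $M$.
\item[(iii)] If $N^*(M)/\wN(M)$ converges, then $\wrho$ is constant and $\lambda^{(p)}$ is $\wN$-exact for every odd anisotropic prime $p$. Conversely, these two conditions imply that $N^*(M)/\wN(M)\to\wC_\lambda$ along the non-exceptional $M$, and hence along all $M$ if $m\ne3$.
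\end{itemize}
\end{theorem}

Behind this theorem is an estimate that needs neither (A) nor (B). For $m\ge3$ put
$$\eta=\frac12\quad\text{if $m$ is even},\qquad \eta=\frac12-\frac{3}{7(m-2)}\quad\text{if $m$ is odd}.$$
Implied constants may depend on $\lambda$ and on the arbitrary number $\eps>0$.

\begin{theorem}\label{rate}
Let $m\ge3$, and suppose that some part of $\lambda$ is odd.
\begin{itemize}
\item[(i)] For every non-exceptional $M$ for which the relevant denominator is non-zero,
$$\frac{N^*(M)}{N(M)}=\rho(M)+O\big(N(M)^{-\eta+\eps}\big),\qquad \frac{N^*(M)}{\wN(M)}=\wrho(M)+O\big(\wN(M)^{-\eta+\eps}\big).$$
\item[(ii)] If $m\ge4$, {\rm(A)} holds and $\lambda$ is not exact, then the first estimate is false when $\eta$ is replaced by any number larger than $1/2$.
\end{itemize}
\end{theorem}

For odd parts the limits have closed forms.

\begin{corollary}\label{odd}
Let all parts be odd. Suppose that $m\ge5$, or that $m=4$ and no odd prime is anisotropic. Put
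$$\delta=\leg{2}{D},\qquad \kappa=2^{m-2}+\delta\,2^{(m-2)/2}\cos(\pi s/4),\qquad \xi=\delta\,2^{1-m/2}.$$
\begin{itemize}
\item[(i)] If $8\nmid s$, then $N^*(M)/N(M)\to2/(\kappa+1)$.
\item[(ii)] If $8\mid s$ and $\nu\ge3$ is fixed, then
$$\lim_{\substack{M\to\infty\\ 2^\nu\Vert M}}\frac{N^*(M)}{N(M)}=\frac{2^{3-m}}{1+\xi+\dots+\xi^{\nu-1}-\xi^\nu}.$$
\item[(iii)] If $4\mid s$, then $N^*(M)/\wN(M)\to2/\kappa$.
\end{itemize}
For the other quadruples of odd parts, the same limits hold as the denominator tends to infinity.
\end{corollary}

\begin{remarks}
(i) With $a$ ones and $b$ threes we have $\delta=(-1)^b$, and the three values in Corollary \ref{odd} are those of \cite[Theorem 1.2]{AA}. It is suggested in \cite[Remark 1.6]{AA} that $3$ may be replaced by any odd prime $p$. The corollary confirms this, with $\leg2p^b$ in place of $(-1)^b$, except for $\lambda=(1,1,p,p)$ with $p\equiv3\pmod4$. For these tuples with $p>3$ the suggestion fails. Indeed $p$ is anisotropic, and the parts $1,p$ form an admissible set that is not a block, so $N^*/\wN$ has no limit.

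(ii) For three odd parts without a common factor, $N^*/N$ converges if and only if the parts are all congruent modulo $4$ or are all powers of $3$ (see Section \ref{sec-main}). For example, $(1,1,27)$ is not exact but has limit $1/2$.

(iii) The exceptional integers cannot in general be included in Theorem \ref{main}(ii). The tuple $(1,1,8)$ satisfies (A) and (B) and has $C_\lambda=1/2$. Yet Sun \cite[Theorem 2.2]{Sun2} showed that $N^*(2p^2)=0$ for every prime $p\equiv1\pmod4$. When $m=3$ and $t_2>0$, condition (B) holds only if no odd prime is anisotropic, that is, if $Q$ is rationally similar to $x^2+y^2+z^2$. For these forms we do not determine the behaviour of $N^*/N$ along the exceptional integers. This is the only case in which the convergence of $N^*/N$ is left undecided.
\end{remarks}

We now outline the proofs. As in \cite{BDK} and \cite{AA}, modularity shows that a constant ratio prevents $Q$ from representing any $M<s$. We apply this observation at further cusps, which are reached by matrices of Atkin--Lehner type. There the parts are replaced by other positive weights, and the resulting inequalities force each admissible set to be a block.

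The idea of comparing local factors at $2$ comes from \cite{BDK}. We combine it with Siegel's formula and with known bounds for cusp forms. At an anisotropic prime $p$ the error term can be as large as the main term. The ratio for $\lambda$ then repeats every value of the ratio for $\lambda^{(p)}$ infinitely often, and this is how Theorem \ref{exact} enters Theorem \ref{main}.

Section \ref{sec-mod} contains the tools from modular forms, and Theorem \ref{exact} is proved in Section \ref{sec-exact}. Section \ref{sec-two} studies $\rho$ and $\wrho$. Theorem \ref{rate} and Corollary \ref{odd} are proved in Section \ref{sec-rate}, and Theorem \ref{main} in Section \ref{sec-main}.

\section{Modular forms}\label{sec-mod}

Let $e(z)=e^{2\pi iz}$, $q=e(z)$ and $\varphi(z)=\sum_{x\in\zz}q^{x^2}$. For $j\in\{0,1,4\}$, let $\theta_j(z)$ be the part of this sum with $x^2\equiv j\pmod8$. Thus
$$\theta_0(z)=\varphi(16z),\qquad\theta_1(z)=\varphi(z)-\varphi(4z),\qquad\theta_4(z)=\varphi(4z)-\varphi(16z).$$
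Since $4$ and $16$ are squares, all three are modular forms of weight $1/2$ and trivial character on $\Gamma_0(64)$ (see \cite[\S\S1--2]{Shimura}). Hence, for $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_0(64)$,
\begin{equation}\label{transf}
\theta_j(\gamma z)=J(\gamma,z)\theta_j(z),\qquad |J(\gamma,z)|=|cz+d|^{1/2},
\end{equation}
where $J$ does not depend on $j$.

Let $h$ be a function on $\zz^m$ that depends only on $x_1^2,\dots,x_m^2$ modulo $8$. For a tuple $w$ of positive rationals, put
$$\Theta(h,w;z):=\sum_{x\in\zz^m}h(x)\,e\big((w_1x_1^2+\dots+w_mx_m^2)z\big).$$
This is a linear combination of the products $\prod_i\theta_{j_i}(w_iz)$, with coefficients independent of $w$.

\begin{lemma}\label{cusps}
{\rm(i)} If $\Theta(h,\lambda;z)$ is a polynomial in $q$, then it vanishes identically.

{\rm(ii)} Let $P$ be a set of odd primes, let $\pi_i$ be the largest divisor of $\lambda_i$ composed of primes in $P$, and put $w_i=\lambda_i/\pi_i^2$. If $\Theta(h,\lambda;z)$ vanishes identically, then so does $\Theta(h,w;z)$.
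\end{lemma}

\begin{proof}
(i) A polynomial in $q$ is bounded on the upper half-plane. If $64D\mid c$, then \eqref{transf} gives
$$|\Theta(h,\lambda;z)|=|cz+1|^{-m/2}\,\big|\Theta\big(h,\lambda;z/(cz+1)\big)\big|.$$
Now let $c\to\infty$.

(ii) Put $\mu_i=\lambda_i/\pi_i$. The integers $c=64\prod_i\mu_i$ and $d=\prod_i\pi_i$ are coprime, so we can choose $a,b$ with $ad-bc=1$. Since $w_i=\mu_i/\pi_i$, we have
$$\lambda_i\,\frac{az+b}{cz+d}=\gamma_i(w_iz),\qquad\text{where }\gamma_i=\begin{pmatrix}a\pi_i&b\mu_i\\ c/\mu_i&d/\pi_i\end{pmatrix}\in\Gamma_0(64).$$
By \eqref{transf},
$$\Theta\Big(h,\lambda;\frac{az+b}{cz+d}\Big)=\Theta(h,w;z)\prod_iJ(\gamma_i,w_iz),$$
and the product is non-zero.
\end{proof}

In the rest of this section $m\ge3$. Let $Q'$ be a diagonal form in $m$ variables whose coefficients are positive integers with product $D'$. Let $r(Q',n)$ be its number of representations of $n\geq1$. Let $r(\gen Q',n)$ and $r(\spn Q',n)$ be the usual weighted averages over its genus and its spinor genus. We use the following known results.
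\begin{itemize}
\item[(F1)] (Siegel \cite{Siegel}; see also \cite{SP}.) We have
$$r(\gen Q',n)=\frac{\pi^{m/2}\,n^{m/2-1}}{\Gamma(m/2)\sqrt{D'}}\prod_p\sigma_p(Q';n).$$
The differences $r(Q',n)-r(\gen Q',n)$ are the coefficients of a cusp form of weight $m/2$ on $\Gamma_0(4D')$ with real character.
\item[(F2)] (Kneser \cite{Kneser}, Schulze-Pillot \cite{SP}.) Let $m=3$. The differences $r(Q',n)-r(\spn Q',n)$ are the coefficients of such a cusp form, which is orthogonal to the unary theta series. Moreover $r(\spn Q',n)=r(\gen Q',n)$ if, for some prime $p$, some proper automorphism of $Q'$ over $\zz_p$ has spinor norm $u$ with Hilbert symbol $(u,-nD')_p=-1$.
\item[(F3)] Let $\sum c(n)q^n$ be a fixed cusp form of weight $m/2$ on some $\Gamma_0(L)$, with real character. If $m$ is even, then $c(n)\ll n^{(m-2)/4+\eps}$ (Deligne \cite{Deligne}). If $m$ is odd, then $c(t)\ll t^{m/4-2/7+\eps}$ for squarefree $t$ (Iwaniec \cite{Iwaniec}, Duke \cite{Duke}).
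\end{itemize}

The next estimate is also known. We recall the argument, which we take from Duke and Schulze-Pillot \cite{DSP}, because we need it without any restriction on $n$.

\begin{lemma}\label{error}
If $m\ge4$, then $r(Q',n)-r(\gen Q',n)\ll_{Q',\eps} n^{(1-\eta)(m/2-1)+\eps}$. If $m=3$, the same holds with $\spn$ in place of $\gen$.
\end{lemma}

\begin{proof}
For even $m$ this is (F1) and (F3). For odd $m$ the exponent is $m/4-2/7+\eps$. Call the difference $c(n)$, and let $t$ be squarefree. By the Shimura correspondence \cite{Shimura,Cipra}, there is a real character $\chi_t$ such that the numbers
$$A_t(n)=\sum_{j\mid n}\chi_t(j)\,j^{(m-3)/2}\,c(tn^2/j^2)$$
are the coefficients of a cusp form of weight $m-1$ on $\Gamma_0(4D')$. For $m=3$ this uses the orthogonality in (F2).

A form in this space is determined by its first $B$ coefficients, with $B$ independent of $t$. These coefficients are $O(t^{m/4-2/7+\eps})$, by (F3) applied to the cusp forms $\sum_n c(j^2n)q^n$ with $j\le B$. Deligne's bound for a fixed basis now gives $A_t(n)\ll t^{m/4-2/7+\eps}n^{m/2-1+\eps}$. By M\"obius inversion $c(tn^2)$ obeys the same bound, which is enough.
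\end{proof}

For $T\subseteq I$, let $Q_T$ be obtained from $Q$ by replacing $\lambda_i$ with $4\lambda_i$ for $i\in T$. It describes $Q$ on the lattice of vectors with $x_i$ even for all $i\in T$. Therefore
\begin{equation}\label{sieve}
N^*(M)=\sum_{T\subseteq I}(-1)^{|T|}r(Q_T,M),\qquad \wN(M)=r(Q,M)-r(Q_I,M).
\end{equation}
We call $M$ \emph{good} if $m\ge4$, or if $m=3$ and $r(\spn Q_T,M)=r(\gen Q_T,M)$ for all $T$. We write $v_p$ for the $p$-adic valuation.

\begin{lemma}\label{good}
Let $m=3$, and let $p$ be a prime that ramifies in $\qq(\sqrt{-MD})$. Suppose that either $p$ is odd and $v_p(\lambda_1)=v_p(\lambda_2)=v_p(\lambda_3)$, or $p=2$ and $Q$ takes every odd value modulo $8$. Then $M$ is good. In particular, every non-exceptional $M$ is good.
\end{lemma}

\begin{proof}
Scaling $Q$ does not change the spinor norms of proper automorphisms. So in both cases we may assume that the values of $Q$ on $\zz_p^3$ meet every square class of units.

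If $Q(y)$ is a unit, the reflection
$$x\longmapsto x-\frac{2\sum_i\lambda_ix_iy_i}{Q(y)}\,y$$
preserves $\zz_p^3$ and is the identity modulo $2\zz_p^3$. Hence it preserves the $\zz_p$-lattice of each $Q_T$. Products of two such reflections show that every unit is a spinor norm. Since $p$ ramifies, some unit $u$ has $(u,-MD)_p=-1$, and (F2) applies.

If $M$ is not exceptional, take a prime $p\nmid2D$ with $v_p(M)$ odd.
\end{proof}

\section{Proof of Theorem \ref{exact}}\label{sec-exact}

Define the \emph{type} of a vector $x$ in $\zz^m$ or $\zz_2^m$ to be the set $\{i;~x_i\text{ is even}\}$.

\begin{lemma}\label{types}
For vectors of type $T$, the congruence $Q(x)\equiv s\pmod8$ is equivalent to
\begin{equation}\label{congT}
\sum_{i\in T}\lambda_ix_i^2\equiv s_T\pmod 8.
\end{equation}
It always holds if $T$ is empty or admissible of the second kind. It holds for half of the classes modulo $4$ if $T$ is admissible of the first kind. Otherwise it never holds.
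\end{lemma}

\begin{proof}
Odd squares are $1$ modulo $8$, which gives \eqref{congT}. Its left side is congruent to $4\sum_{i\in T}\lambda_i(x_i/2)$. This is always $0$ modulo $8$ if all these $\lambda_i$ are even, and otherwise it is $0$ and $4$ equally often.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Clearly (c) implies (a).

\emph{(b) implies (c).} For the tuples $(1,3)$, $(1,1,2)$ and $(1,1,1,1)$, the only admissible set is the whole index set, and \eqref{ACH} reads $N=\frac32N^*$. So for these tuples and $M\equiv4\pmod 8$, there are half as many solutions with all $x_i$ even as with all $x_i$ odd. Replacing $z$ by $az$ with $a$ odd, we obtain for every block $T$
$$\sum_{\substack{x\in(2\zz)^T\\ x\text{ satisfies }\eqref{congT}}}q^{\sum_{i\in T}\lambda_ix_i^2}=\frac12\prod_{i\in T}\theta_1(\lambda_iz).$$
Multiplying by $\prod_{i\notin T}\theta_1(\lambda_iz)$, we see that $Q(x)=M$ has exactly $N^*(M)/2$ solutions of type $T$. By Lemma \ref{types}, summing over all types gives $N=(1+t_1/2)N^*$, and $t_2=0$ by (b). For $\wN$ we omit the type $I$.

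\emph{(a) implies (b).} Let $\mathcal O$ be the set of vectors in $\zz^m$ with all coordinates odd. Let $\mathcal X$ be the set of $x\in\zz^m$ with $Q(x)\equiv s\pmod8$. In the case of $\wN$, remove from $\mathcal X$ the vectors of type $I$. We have $C\ne0$, because $N^*(k^2s)>0$ for odd $k$.

Put $h=1_{\mathcal O}-C\,1_{\mathcal X}$. By (a), $\Theta(h,\lambda;z)$ is a polynomial in $q$. Lemma \ref{cusps} therefore gives
$$\Theta(1_{\mathcal O},w;z)=C\,\Theta(1_{\mathcal X},w;z)$$
for the weights $w$ attached to any set $P$ of odd primes. Both theta series have non-negative coefficients, and the least exponent on the left is $\sum_iw_i$. Hence, for every $P$,
\begin{equation}\label{min}
\sum_iw_ix_i^2\ge\sum_iw_i\qquad\text{for all }x\in\mathcal X.
\end{equation}

Let $T$ be admissible, with $T\ne I$ in the case of $\wN$. Consider the vector equal to $0$ on $T$ and to $1$ elsewhere. If $8\mid s_T$, it lies in $\mathcal X$ and violates \eqref{min}. So $s_T\equiv4\pmod8$, and $T$ is of the first kind. In particular, $T$ carries a positive even number of odd parts. If $j\in T$ and $\lambda_j$ is odd, then changing the $j$-th coordinate of this vector to $2$ gives an element of $\mathcal X$. Thus, for every $P$,
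\begin{equation}\label{key}
\sum_{i\in T}w_i\le4w_j\qquad\text{for all $j\in T$ with $\lambda_j$ odd}.
\end{equation}

We choose $P$ as follows. Let $\lambda_j$ be odd, and let $\lambda_k/\lambda_j=u/v$ in lowest terms. Then $v$ is odd, and taking for $P$ the set of primes dividing $v$ gives
\begin{equation}\label{uv}
w_k/w_j=uv.
\end{equation}

Case 1: $\lambda_k$ is even for some $k\in T$. Take distinct $i,j\in T$ with odd parts, and choose $P$ as in \eqref{uv}. As $u$ is even, $w_k\ge2w_j$. Then \eqref{key} gives
$$w_i+3w_j\le w_i+w_j+w_k\le\sum_{l\in T}w_l\le4\min(w_i,w_j).$$
Equality must hold throughout, so $T=\{i,j,k\}$, $w_i=w_j$ and $uv=2$. Hence $v=1$, $P$ is empty and $w=\lambda$. The parts in $T$ are therefore $(a,a,2a)$.

Case 2: all parts in $T$ are odd. Take $P$ empty and $\lambda_j$ minimal in \eqref{key}. This shows that $|T|\le4$, and that the parts are equal if $|T|=4$. If $T=\{j,k\}$, then \eqref{key} and \eqref{uv} give $uv\le3$, with $uv$ odd. The value $uv=1$ is excluded because $4\mid s_T$. So the parts are $(a,3a)$.

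In both cases $T$ is a block.
\end{proof}

\section{The local density at $2$}\label{sec-two}

Define $\sigma_{2,T}(n)$ as in \eqref{density}, counting only vectors of type $T$. Then
$$\sigma_2=\sum_T\sigma_{2,T},\qquad \sigma_{2,I}(n)=2^{2-m}\sigma_2(n/4).$$
The substitution $x\mapsto ux$ shows that $\sigma_{2,T}(u^2n)=\sigma_{2,T}(n)$ for every unit $u$. In particular, $\sigma_{2,T}$ is locally constant on $\zz_2\setminus\{0\}$. It is the density of the image under $Q$ of Haar measure on the vectors of type $T$, where $\zz_2$ has measure $1$.

\begin{lemma}\label{rho}
{\rm(i)} We have $\sigma_{2,\emptyset}(M)=2^{3-m}$, and so $0<\rho(M)\le\wrho(M)\le1$. Both functions are unchanged when $M$ is multiplied by the square of a $2$-adic unit, and $\wrho$ has period $2^{3+\max_i\nu_i}$.

{\rm(ii)} If $\rho$ is constant, it equals $C_\lambda$. If $\wrho$ is constant, it equals $\wC_\lambda$.
\end{lemma}

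\begin{proof}
(i) As $x_i$ runs over the units, $\lambda_ix_i^2$ is uniformly distributed on $\lambda_i+2^{\nu_i+3}\zz_2$. So $\sigma_{2,T}$ has period $2^{\nu_i+3}$ whenever $i\notin T$, which gives the period of $\wrho$. Since some $\nu_i$ is $0$, the mass $2^{-m}$ of the type $\emptyset$ is spread uniformly over $s+8\zz_2$. Hence $\sigma_{2,\emptyset}(M)=2^{3-m}$.

(ii) By Lemma \ref{types}, the mean of $\sigma_2$ over $s+8\zz_2$ is $2^{3-m}(1+t_1/2+t_2)=2^{3-m}/C_\lambda$. The integers $M$ are dense in this set, and the claim follows. For $\wrho$, omit the type $I$.
\end{proof}

For $\alpha\in\zz[1/2]$, put
$$g(\alpha)=\int_{\zz_2}e(\alpha x^2)\,dx,\qquad G(\alpha)=\int_{\zz_2^m}e(\alpha Q(x))\,dx=\prod_ig(\lambda_i\alpha).$$
For odd $u$, the evaluation of quadratic Gauss sums gives
\begin{equation}\label{gauss}
g(u/2^r)=\begin{cases}1&\text{if }r\le0,\\ 0&\text{if }r=1,\\ 2^{(1-r)/2}\,e(u/8)\leg2u^{r+1}&\text{if }r\ge2.\end{cases}
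\end{equation}
So $G(u/2^k)$ depends only on $k$ and on $u$ modulo $8$. It vanishes exactly when $m_{k-1}>0$. Detecting the congruence in \eqref{density} by additive characters, we obtain
\begin{equation}\label{sigma2}
\sigma_2(n)=1+\sum_{k=1}^{v_2(n)+3}\ \sum_{\substack{u \bmod 2^k\\ u\text{ odd}}}G(u/2^k)\,e(-un/2^k).
\end{equation}
The terms with larger $k$ vanish, as one sees by summing over each class of $u$ modulo $8$.

\begin{proposition}\label{constant}
The function $\rho$ is constant if and only if {\rm(A)} holds.
\end{proposition}

\begin{proof}
The restriction of $\sigma_2$ to $s+8\zz_2$ has Fourier transform
$$H(\alpha)=\frac18\sum_{j=0}^7e(-js/8)\,G(\alpha+j/8).$$
So $\rho$ is constant if and only if $H(\alpha)=0$ for all $\alpha=u/2^k$ with $u$ odd and $k\ge4$.

Let $k\ge6$. Then $G(\alpha+j/8)=G(\alpha)$, so $H(\alpha)$ equals $G(\alpha)$ if $8\mid s$, and $0$ otherwise. Since $G(\alpha)\ne0$ for large $k$, the function $\rho$ is not constant under (A1). From now on we assume $8\nmid s$. Only $k=5$ and $k=4$ remain.

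Let $k=5$. If $m_4>0$, then $H(\alpha)=0$, so let $m_4=0$. For $r\geq2$, replacing $u$ by $u+4$ multiplies $g(\ell_iu/2^r)$ by $(-1)^r$. Hence
$$G(\alpha+j/8)=(-1)^{j(m_0+m_2)}G(\alpha)\ne0.$$
Thus $H(\alpha)\ne0$ exactly when $s\equiv4(m_0+m_2)\pmod8$. As $8\nmid s$ and $m_0\equiv s\pmod2$, this is (A2).

Let $k=4$. If $m_3>0$, then $H(\alpha)=0$, so let $m_3=0$. Then $s\equiv b_0+2b_1+4b_2\pmod{16}$, and $G(u/16)$ is a non-zero constant times $e(u(b_0+b_1+b_2)/8)\leg2u^{m_0+m_2}$. So $H(\alpha)$ is a non-zero multiple of
$$\sum_{\substack{u\bmod16\\ u\text{ odd}}}\leg2u^{m_0+m_2}e\Big(\frac{u(b_0-2b_2)}{16}\Big).$$
If $b_0$ is odd, the terms $u$ and $u+8$ cancel. If $b_0$ is even, then so is $m_0$. For even $m_2$ we then have a Ramanujan sum, which is non-zero exactly when $8\mid b_0-2b_2$. For odd $m_2$ we have a Gauss sum of a primitive character modulo $8$, which is non-zero exactly when $b_0-2b_2\equiv2\pmod4$. Since $b_2\equiv m_2\pmod 2$, these two cases together amount to (A3).
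\end{proof}

\section{Proof of Theorem \ref{rate}}\label{sec-rate}

We begin with the classical descent at an anisotropic prime, which is valid for all $m$. Note that $\lambda^{(p)}_i\equiv\lambda_i\pmod8$.

\begin{lemma}\label{descent}
Let $p$ be an odd anisotropic prime, and let $k\ge\lfloor v_p(D)/2\rfloor$. Then
$$N(\lambda;p^{2k}M)=N(\lambda^{(p)};M),$$
and the same holds for $N^*$ and $\wN$.
\end{lemma}

\begin{proof}
We claim that $v_p(\lambda_jx_j^2)\ge v_p(Q(x))$ for all $x$ and $j$. Otherwise $1-Q(x)/(\lambda_jx_j^2)=u^2$ for a unit $u\in\zz_p$, and replacing $x_j$ by $ux_j$ produces a non-trivial zero of $Q$.

Write $\lambda_i=p^{2e_i}\lambda_i^{(p)}$, so that $e_i\le k$. The substitution $x_i=p^{k-e_i}y_i$ injects the solutions of $\sum_i\lambda_i^{(p)}y_i^2=M$ into those of $Q(x)=p^{2k}M$, and it preserves types. Conversely, if $Q(x)=p^{2k}M$, then the claim gives $v_p(\lambda_i^{(p)}y_i^2)\ge0$. As $v_p(\lambda_i^{(p)})\le1$, each $y_i$ is an integer.
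\end{proof}

We call $M$ \emph{reduced} if $v_p(M)\le v_p(D)+1$ for every odd anisotropic prime $p$.

\begin{lemma}\label{compare}
Let $m\ge3$, and let $M$ be good.

{\rm(i)} Both $N^*(M)-\rho(M)N(M)$ and $N^*(M)-\wrho(M)\wN(M)$ are $O(M^{(1-\eta)(m/2-1)+\eps})$.

{\rm(ii)} If $M$ is reduced, sufficiently large, and represented by $Q$ over $\zz_p$ for every odd $p\mid D$, then $N^*(M)\gg M^{m/2-1-\eps}$.
\end{lemma}

\begin{proof}
(i) Put $E(M)=r(\gen Q,M)$. Define $E^*(M)$ and $\widetilde E(M)$ by replacing each form in \eqref{sieve} with its genus. The form $Q_T$ has determinant $4^{|T|}D$, it is equivalent to $Q$ over $\zz_p$ for odd $p$, and
$$2^{-|T|}\sigma_2(Q_T;M)=\sum_{T'\supseteq T}\sigma_{2,T'}(M).$$
So (F1), inclusion--exclusion and Lemma \ref{rho}(i) give
\begin{equation}\label{eis}
E^*(M)=\rho(M)E(M)=\wrho(M)\widetilde E(M)=\frac{2^{3-m}\pi^{m/2}M^{m/2-1}}{\Gamma(m/2)\sqrt D}\prod_{p>2}\sigma_p(M).
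\end{equation}
By Lemma \ref{error}, each of $N-E$, $N^*-E^*$ and $\wN-\widetilde E$ is $O(M^{(1-\eta)(m/2-1)+\eps})$ at good $M$. Since $\rho$ and $\wrho$ are bounded, (i) follows.

(ii) As $\eta>0$, it suffices to show that the product in \eqref{eis} is $\gg M^{-\eps}$.

Let $p\mid D$ be odd. If $v_p(M)\le v_p(D)+1$, then any solution of $Q(x)=M$ over $\zz_p$ has a coordinate of bounded valuation. If $v_p(M)$ is larger, then $p$ is not anisotropic, so $Q$ has a zero $y\in\zz_p^m$ with some $y_j$ a unit. Replacing $y_j$ by a square root of $y_j^2+M/\lambda_j$ gives a solution with a unit coordinate. In either case Hensel's lemma yields $\sigma_p(M)\gg1$.

Let $p\nmid 2D$. We count the non-zero solutions modulo $p$, all of which lift. This gives $\sigma_p(M)\ge1-1/p$ if $p\mid M$. If $p\nmid M$, it gives $\sigma_p(M)\ge1-p^{-2}$ for $m\ge4$, and $\sigma_p(M)=1+\leg{-MD}{p}/p$ for $m=3$. The required bound follows. For $m=3$ we use Siegel's (ineffective) estimate $L\big(1,\leg{-4MD}{\cdot}\big)\gg M^{-\eps}$.
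\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
(i) Suppose that $v_p(M)\ge v_p(D)+2$ for an odd anisotropic prime $p$. By Lemmas \ref{descent} and \ref{rho}(i), replacing $M$ by $M/p^2$ changes none of $N$, $N^*$, $\wN$, $\rho$ and $\wrho$. It also keeps $M$ non-exceptional. So we may assume that $M$ is reduced, and $M$ is good by Lemma \ref{good}.

The estimates are trivial for bounded $M$. For large $M$, Lemma \ref{compare}(ii) gives
$$N(M)\ge\wN(M)\ge N^*(M)\gg M^{m/2-1-\eps},$$
and they follow from Lemma \ref{compare}(i).

(ii) By Proposition \ref{constant} and Lemma \ref{rho}(ii), we have $\rho=C_\lambda$. So \eqref{eis} gives
$$c(M):=N^*(M)-C_\lambda N(M)=(N^*-E^*)(M)-C_\lambda(N-E)(M).$$
By (F1), the series $f=\sum_Mc(M)q^M$ is obtained by restricting a cusp form to the exponents in one class modulo $8$. It is therefore a cusp form of weight $m/2$ on some group $\Gamma=\Gamma_1(L)$. It is non-zero because $\lambda$ is not exact.

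By Rankin--Selberg unfolding, $\sum_M|c(M)|^2M^{-m/2}$ is a positive multiple of
$$\int_{\Gamma\backslash\mathbb H}y^{m/2}|f(z)|^2\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\operatorname{Im}(\gamma z)\,\frac{dx\,dy}{y^2},\qquad z=x+iy.$$
The inner series diverges for every $z$, so the sum over $M$ diverges. Hence $|c(M)|\ge M^{(m-2)/4-\eps}$ for infinitely many $M$. We also have $|c(M)|\le N(M)\ll M^{m/2-1+\eps}$. Therefore, after adjusting $\eps$, there is a sequence along which $N(M)\to\infty$ and $|c(M)|/N(M)\gg N(M)^{-1/2-\eps}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{odd}]
If no odd prime is anisotropic, every $M$ is reduced. Then $N^*(M)\to\infty$ along the represented $M$, by Lemma \ref{compare}(ii). By Theorem \ref{rate}, it remains in all cases to evaluate $\rho$ and $\wrho$.

For odd $u$ we have $1+e(u/4)=\sqrt2\leg2ue(u/8)$. So the number of sets $T\subseteq I$ with $4\mid s_T$ is
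$$\frac14\sum_{j=0}^3\prod_i\big(1+e(j\lambda_i/4)\big)=\kappa.$$
Thus $t_1=\kappa-1$ and $t_2=0$. Part (i) follows from Proposition \ref{constant} and Lemma \ref{rho}(ii). The function $\wrho$ has period $8$, so it is the constant $\wC_\lambda$. This equals $2/\kappa$ when $4\mid s$, which proves (iii).

If $8\mid s$, then $m$ is even. By \eqref{gauss}, $G(1/2)=0$ and $G(u/2^k)=(\xi/2)^{k-1}$ for $k\ge2$. For $2^\nu\Vert M$, the $k$-th term of \eqref{sigma2} is therefore $\xi^{k-1}$ if $2\le k\le\nu$, is $-\xi^\nu$ if $k=\nu+1$, and is $0$ otherwise. This proves (ii).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-main}

We first show that the exceptional integers cause no difficulty when $t_2=0$.

\begin{lemma}\label{ternary}
Let $m=3$ and $t_2=0$, and assume {\rm(A)} and {\rm(B)}. Then $\lambda$ is exact or every $M$ is good.
\end{lemma}

\begin{proof}
If $t_1=0$, then $\lambda$ is exact. So let $t_1>0$. Then at least two parts are odd.

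Case 1: $\lambda_1$ and $\lambda_2$ are odd, and $\lambda_3$ is even. Since $t_2=0$, we have $8\nmid\lambda_3$. If $\lambda_3\equiv4\pmod8$, then $t_1>0$ forces $4\mid b_0$, and (A3) holds, contrary to (A). Hence $\lambda_3\equiv2\pmod4$. The values
$$\lambda_1,\qquad\lambda_1+4\lambda_2,\qquad\lambda_1+\lambda_3,\qquad\lambda_1+4\lambda_2+\lambda_3$$
of $Q$ then cover the odd classes modulo $8$.

If $b_0\equiv2\pmod4$, then $4\mid s$. As (A1) fails, $s\equiv4\pmod8$, and so $v_2(MD)=3$. If $4\mid b_0$, then $b_0\equiv4\pmod8$, as (A3) fails. Then $\lambda_1\lambda_2\equiv3$ and $M/2\equiv-\lambda_3/2\pmod4$, and so $-MD/4\equiv3\pmod4$. Either way $2$ ramifies in $\qq(\sqrt{-MD})$, and $M$ is good by Lemma \ref{good}.

Case 2: all parts are odd. As $t_1>0$, we may assume that $\lambda_1\equiv\lambda_2\equiv-\lambda_3\pmod4$. One of $Q(1,0,1)$ and $Q(1,2,1)$ is divisible by $8$, so $Q$ has a non-trivial zero over $\qq_2$ by Hensel's lemma. Since $Q$ is positive definite, Hilbert reciprocity provides an odd anisotropic prime $p$.

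By (B), the index sets $\{1,3\}$ and $\{2,3\}$ are blocks of $\lambda^{(p)}$. So all quotients of parts of $\lambda^{(p)}$ are powers of $3$, and $\lambda_1\equiv\lambda_2\equiv3\lambda_3\pmod8$. Such a form is isotropic at every prime larger than $3$. Hence $p=3$, and all quotients of parts of $\lambda$ are also powers of $3$.

Now $M\equiv7\lambda_3$ and $D\equiv\lambda_3\pmod8$, so $-MD\equiv1\pmod8$. The discriminant of $\qq(\sqrt{-MD})$ is therefore negative, squarefree and $1$ modulo $8$. It must have a prime factor larger than $3$, and Lemma \ref{good} applies to that prime.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We treat $N$ first. If $m\le2$, there is an anisotropic prime $p\nmid2D$: any such prime if $m=1$, and one with $\leg{-D}{p}=-1$ if $m=2$. For this prime $\lambda^{(p)}=\lambda$. So for $m\le2$, condition (B) implies that $\lambda$ is exact.

\emph{Necessity.} Suppose that $N^*/N$ tends to $C$. Let $p$ be an odd anisotropic prime, and let $N(\lambda^{(p)};M)>0$. By Lemma \ref{descent},
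$$\frac{N^*(\lambda^{(p)};M)}{N(\lambda^{(p)};M)}=\lim_{k\to\infty}\frac{N^*(\lambda;p^{2k}M)}{N(\lambda;p^{2k}M)}=C.$$
So $\lambda^{(p)}$ is exact, and (B) holds.

If $m\le2$, then $\lambda$ is exact. Either it has no admissible set, so that $\rho=1$, or it is $(a,3a)$ with $a$ odd. In both cases (A) holds.

Let $m\ge3$, and fix a positive $M_1\equiv s\pmod8$. Consider the arithmetic progression
$$M\equiv M_1\pmod{2^{v_2(M_1)+3}},\qquad M\equiv\lambda_1\pmod{p^{v_p(\lambda_1)+1}}\quad\text{for all odd }p\mid D.$$
On it, $M/M_1$ is the square of a $2$-adic unit, so $\rho(M)=\rho(M_1)$. Also $M/\lambda_1$ is the square of a $p$-adic unit for each odd $p\mid D$, so $M$ is represented over $\zz_p$. Every odd anisotropic prime divides $D$, so $M$ is reduced. The exceptional integers have density zero, and hence the progression contains infinitely many good $M$. Along these the ratio tends to $\rho(M_1)$, by Lemma \ref{compare}. Thus $\rho(M_1)=C$ for all $M_1$, and (A) follows from Proposition \ref{constant}.

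\emph{Sufficiency.} Assume (A) and (B). If $m\le2$, then $\lambda$ is exact and Theorem \ref{exact} applies. Let $m\ge3$. Then $\rho=C_\lambda$, by Proposition \ref{constant} and Lemma \ref{rho}(ii). Let $N(M)>0$.

If $M$ is not reduced, then $v_p(M)\geq v_p(D)+2$ for some odd anisotropic $p$. By Lemma \ref{descent}, (B) and Theorem \ref{exact},
$$N^*(M)/N(M)=C_{\lambda^{(p)}}=C_\lambda.$$
Along the reduced good $M$, the ratio tends to $C_\lambda$ by Lemma \ref{compare}. So it tends to $C_\lambda$ along all good $M$. This proves (i) for $m\ge4$. For $m=3$ it proves (ii) by Lemma \ref{good}, and (i) by Lemma \ref{ternary}.

For (iii) we repeat the argument with $\wN$, $\wrho$ and $\wC_\lambda$, and with the constancy of $\wrho$ in place of (A). Theorem \ref{exact} and Lemmas \ref{rho}, \ref{descent} and \ref{compare} all include this case, and Lemma \ref{ternary} is not needed. The only change is in the necessity for $m\le2$. A block has at least two elements, so an $\wN$-exact tuple with $m\le2$ has no admissible set $T\ne I$. Hence $\wrho=1$.
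\end{proof}

\end{document}
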